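\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oR}{{\mathbb R}}
\newcommand{\mM}{{\mathscr M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bE}{{\breve{\mathcal E}}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Tt}{{\Theta^{\mathsf T}}}
\newcommand{\Sab}{{S^{\{b\}}_{\{a\}}}}
\newcommand{\sab}{{S^{(b)}_{(a)}}}

\begin{document}

\title[A complete description of the Moyal multiplier algebras]{A complete description of the Moyal multiplier algebras of generalized Gelfand-Shilov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

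\subjclass[2020]{53D55, 46F05, 46E10, 35S05}
\keywords{Weyl-Moyal product, multiplier algebras, Gelfand-Shilov spaces, Palamodov spaces, short-time Fourier transform}

\begin{abstract}
We determine the left and right Moyal multiplier algebras, with their topologies, for every nontrivial generalized Gelfand-Shilov space $\Sab$ or $\sab$. No relation between the defining sequences is assumed, and the star product may be given by any real matrix. In the range covered by Soloviev's inclusion theorem, we prove that these algebras coincide, as locally convex spaces, with the Palamodov algebra of pointwise multipliers if and only if $(b_n/a_n)^{1/n}\to0$. We also show that this range cannot be enlarged, and we identify the symbols that are multipliers for all operator orderings.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A real $N\times N$ matrix $\Theta$ defines the associative product
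\begin{equation}\label{1.1}
(f\star g)(x)=(2\pi)^{-N}\iint \widehat f(\xi)\,\widehat g(\eta)\,e^{i(\xi+\eta)\cdot x-i\xi\cdot\Theta\eta}\,d\xi\,d\eta
\end{equation}
of rapidly decreasing smooth functions on $\oR^N$. For $N=2d$ and $\Theta=\frac\hbar2J$, with $J$ the standard symplectic matrix, this is the Weyl-Moyal product. Adding a symmetric matrix to $\Theta$ changes the operator ordering, and $\Theta=0$ gives the pointwise product. The natural domain to which~\eqref{1.1} extends is the multiplier algebra of a test function space; see~\cite{GBV} for the Schwartz space. Symbols of faster than polynomial growth, such as those in~\cite{ACT,CT}, call for the Gelfand-Shilov spaces $\Sab$ and $\sab$, where the sequence $a$ controls decay and $b$ controls smoothness.

Let $E$ be one of these spaces. Two spaces of type $\mathscr E$ are attached to it, $\bE\subset\cE$, which are the analogs of Schwartz's $\mathcal O_C\subset\mathcal O_M$. Palamodov~\cite{P} proved for the classical spaces $S^\beta_\alpha$ that $\cE$ is the algebra of pointwise multipliers of $E$; for more general weights see~\cite{S2019b,DN}. The Moyal multiplier algebra $\mM_\hbar(E)$ was studied by Soloviev~\cite{S2011,S2012,S2019a,S2019b,S2020,S} under the condition $b\subset a$, that is, $b_n\le CL^na_n$. These papers characterize it in operator terms and show that it contains various explicit spaces. The main result of~\cite{S} (Theorem~6.2, extended to other orderings in Corollary~6.5) is the continuous inclusion
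\begin{equation}\label{1.2}
\bE\hookrightarrow\mM_\hbar(E)\qquad(b\subset a).
\end{equation}

We replace this inclusion by an equality. For $b\subset a$, a functional $u\in E'$ turns out to be a left multiplier exactly when its short-time Fourier transform satisfies
\begin{equation}\label{1.3}
|V_\psi u(x,\xi)|\le C\,\frac{w_a\bigl(\mu(x-\Tt\xi)\bigr)}{w_b(\nu\xi)},
\end{equation}
where $w_a,w_b$ are the weight functions of the sequences. The quantifiers are $\forall\mu\,\exists\nu$ for $\Sab$ and $\forall\nu\,\exists\mu$ for $\sab$. These bounds also determine the topology. Theorem~\ref{T4.2}, our main result, gives such a description for every pair $a,b$ and every $\Theta$, including the cases in which $E$ is not an algebra.

The shear in~\eqref{1.3} can be removed precisely when $b\prec a$, that is, $(b_n/a_n)^{1/n}\to0$. For $b\subset a$ and $\hbar\neq0$ we obtain the criterion
\begin{equation}\label{1.4}
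\mM_\hbar(E)=\cE\ \text{ as locally convex spaces}\iff b\prec a.
\end{equation}
Thus Palamodov's equality survives quantization for all $S^\beta_\alpha$ with $\beta<\alpha$, where~\eqref{1.2} is strict as soon as $\beta>0$. This corrects Remark~6.3 of~\cite{S}, according to which $\cE$ is not contained in $\mM_\hbar(E)$; see Remark~\ref{R5.5}. We further show that~\eqref{1.2} fails whenever $b\not\subset a$, and we find the largest class of symbols that can replace $\bE$ for all orderings at once. For $a=b$ this class is $\bE$ in the projective case and is strictly larger in the inductive case.

The short-time Fourier transform was applied to spaces of type $S$ in~\cite{GZ}, and to symbols, convolutors and pointwise multipliers in~\cite{CT,ACT,DV,DN}. Two other borrowed ideas are the projective description of weighted inductive limits~\cite{BMS} and the expression of matrix elements between wave packets through the transform of the symbol~\cite{G2006}.

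Section~\ref{S2} fixes the notation. Section~\ref{S3} introduces the spaces defined by bounds like~\eqref{1.3}, and Section~\ref{S4} identifies them with the multiplier algebras. The comparison with $\cE$ and $\bE$ occupies Section~\ref{S5}. Some consequences are noted in Section~\ref{S6}.

\section{Preliminaries and notation}\label{S2}

As in~\cite{S}, each of the sequences $a$ and $b$ is subject to
\begin{equation}\label{2.1}
1=a_0\le a_1\le\dots,\qquad a_n^2\le a_{n-1}a_{n+1},\qquad a_{k+n}\le KH^{k+n}a_ka_n.
\end{equation}
Let $|x|=\max_j|x_j|$ and $w_a(x)=\sup_n|x|^n/a_n\in[1,\infty]$. Logarithmic convexity gives $a_ka_n\le a_{k+n}$ and $a_n=\sup_{t>0}t^n/w_a(t)$. Hence $b\subset a$ if and only if $w_a(t)\le Cw_b(Lt)$ for some $L$ and $C$, and $b\prec a$ if and only if this holds for every $L>0$ with a suitable $C$. We put $0\cdot\infty=0$, and a quotient is read as $0$ wherever its denominator is infinite. The quantities
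\[
\|f\|_{A,B}=\sup_{x,\beta}\frac{w_a(x/A)|\partial^\beta f(x)|}{B^{|\beta|}b_{|\beta|}},\qquad
\|h\|^A_B=\sup_{x,\beta}\frac{|\partial^\beta h(x)|}{w_a(x/A)B^{|\beta|}b_{|\beta|}}
\]
define the spaces $S_{A,B}$ and $\cE_{A,B}$, respectively. In the \emph{inductive case} we set
\[
E=\Sab=\bigcup_{A,B}S_{A,B},\qquad \cE=\bigcap_A\bigcup_B\cE_{A,B},\qquad \bE=\bigcup_B\bigcap_A\cE_{A,B},
\]
and in the \emph{projective case}
\[
E=\sab=\bigcap_{A,B}S_{A,B},\qquad \cE=\bigcap_B\bigcup_A\cE_{A,B},\qquad \bE=\bigcup_A\bigcap_B\cE_{A,B}.
\]
Unions carry inductive topologies and intersections projective ones. In the notation of~\cite{S}, $\cE$ is $\cE^{\{b\}}_{(a)}$ or $\cE^{(b)}_{\{a\}}$, and likewise for $\bE$. We always assume that $E\ne\{0\}$. The two cases are treated together: in phrases such as ``for some (every) $\lambda$'', the word in parentheses refers to the projective case.

We need a somewhat wider class of spaces. A \emph{weight} is a lower semicontinuous function $w\colon\oR^N\to[1,\infty]$, bounded near $0$, such that for some $K,H\ge1$
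\begin{equation}\label{2.2}
\begin{gathered}
w(sx)\le w(x)\quad(|s|\le1),\qquad w(x+y)\le w(2x)w(2y),\\
w(x)^2\le Kw(Hx),\qquad |x|\le Kw(x).
\end{gathered}
\end{equation}
In the projective case, weights must also be locally bounded. The functions $w_a,w_b$ are weights; their local boundedness in the projective case follows from $E\neq\{0\}$. Two weights are \emph{equivalent}, $w\approx w'$, if $w(x)\le Cw'(Lx)$ and $w'(x)\le Cw(Lx)$.

The letters $c$ and $L$ denote small and large positive constants that depend only on the weights and matrices involved. The constants $C$ may also depend on the parameters $\lambda,\mu,\nu,A,B$ and on the window functions introduced below. All three may change from line to line. From~\eqref{2.2} we get, for fixed $n$,
\begin{equation}\label{2.3}
(1+|x|)^nw(\lambda x)^n\le Cw(L\lambda x),\qquad
\int\frac{dy}{w(\lambda y)\,w(\lambda(x-y))}\le\frac C{w(c\lambda x)}.
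\end{equation}
Taking a geometric mean also shows that two bounds $1/w(\lambda x)$ and $1/w'(\lambda x')$ for the same quantity can be \emph{merged} into the bound $C/[w(c\lambda x)w'(c\lambda x')]$.

Let $\widehat f(\xi)=(2\pi)^{-N/2}\int f(x)e^{-ix\cdot\xi}dx$. For weights $p,q$, let $S_\lambda$ be the Banach space of Schwartz functions with finite norm
\[
\|f\|_\lambda=\sup_x|f(x)|p(\lambda x)+\sup_\xi|\widehat f(\xi)|q(\lambda\xi),
\]
and let $S[p,q]$ be the inductive (projective) limit of these spaces. We have
\begin{equation}\label{2.4}
\|f\|_\lambda^2\le C\|f\|_{H\lambda}\bigl(\|f\|_{L^\infty}+\|\widehat f\|_{L^\infty}\bigr).
\end{equation}
By the Arzel\`a-Ascoli theorem, the maps $S_{H\lambda}\to S_\lambda$ are therefore compact, and $S[p,q]$ is a (DFS)-space (an (FS)-space). In particular, the closed graph theorem applies to it, and in the inductive case each bounded set is bounded in some $S_\lambda$; see~\cite{K}.

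Write $(u,f)=\langle u,\bar f\rangle$. For $z=(x,\xi)$ put
\[
f_z(t)=e^{i\xi\cdot t}f(t-x),\qquad V_\phi u(z)=(u,\phi_z),\qquad dz=(2\pi)^{-N}dx\,d\xi .
\]
The function $\phi\ne0$ is the \emph{window}. A parameter $\lambda,\mu,\nu,1/A$ or $1/B$ is \emph{admissible} if it is small enough for the norms of the windows used in the argument to be finite. In the projective case this is no restriction. The next lemma is a version of well-known facts~\cite{GZ}.

\begin{lemma}\label{L2.1}
Let $0\neq\phi\in S[p,q]$, and let $W(z)=p(x)q(\xi)$, which is a weight on $\oR^{2N}$.
\begin{enumerate}
\item[(i)] $\|f_z\|_\lambda\le\|f\|_{2\lambda}W(2\lambda z)$ and $|V_hf(z)|\le C\|f\|_\lambda\|h\|_\lambda/W(c\lambda z)$.
\item[(ii)] For $u\in S[p,q]'$, the function $V_\phi u$ is continuous and is $O(W(\lambda z))$ for every (some) $\lambda$. For $f\in S[p,q]$,
\begin{equation}\label{2.5}
f=\|\phi\|_{L^2}^{-2}\int V_\phi f(z)\,\phi_z\,dz,\qquad (u,f)=\|\phi\|_{L^2}^{-2}\int V_\phi u\,\overline{V_\phi f}\,dz,
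\end{equation}
the first being a Bochner integral in $S_\lambda$ for some (every) $\lambda$.
\item[(iii)] If $\lambda$ is admissible and $M=\sup_z|V_\phi u(z)|W(\lambda z)<\infty$, then $u$ is a function and $\|u\|_{c\lambda}\le CM$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (i) follows from~\eqref{2.2}. For the second, estimate $|V_hf|$ by $\int|f(t)h(t-x)|dt$ and by $\int|\widehat f(\eta)\widehat h(\eta-\xi)|d\eta$, apply~\eqref{2.3} and merge. The growth of $V_\phi u$ follows from (i), and its continuity from (i) and~\eqref{2.4}. The first identity in~\eqref{2.5} holds pointwise by Fourier inversion. By (i), \eqref{2.3} and~\eqref{2.4}, its integrand is continuous and integrable in $S_\lambda$ for some (every) $\lambda$. Applying $u$ gives the second identity. In (iii), the function $\|\phi\|_{L^2}^{-2}\int V_\phi u(z)\phi_z\,dz$ satisfies the stated bound by (i), and it represents $u$ by~\eqref{2.5}.
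\end{proof}

For $\phi\in E$, Leibniz's rule and $|\xi^\gamma|\le B^{|\gamma|}b_{|\gamma|}w_b(\xi/B)$ give
\begin{equation}\label{2.6}
|\partial^\beta\phi_z(t)|\le\|\phi\|_{A,B}(2B)^{|\beta|}b_{|\beta|}\frac{w_b(\xi/B)}{w_a((t-x)/A)}.
\end{equation}
Inserting this in~\eqref{2.5}, we find $\|f\|_{L/\lambda,L/\lambda}\le C\|f\|_\lambda$ for admissible $\lambda$, where $p=w_a$, $q=w_b$. Integration by parts gives $\|f\|_\lambda\le C\|f\|_{1/\lambda,1/\lambda}$. So $E=S[w_a,w_b]$ topologically, which is the familiar characterization of~\cite{CCK}.

\section{Sheared spaces of type $\mathscr E$}\label{S3}

Let $P,Q$ be weights such that $G=S[P,Q]$ is nontrivial, and let $T$ be a real matrix with $P(T\xi)\le CQ(L\xi)$. Fix $\psi\in G\setminus\{0\}$. For $u\in G'$ put
\[
m^T_{\mu,\nu}(z)=\frac{Q(\nu\xi)}{P(\mu(x-T\xi))},\qquad \rho^T_{\mu,\nu}(u)=\sup_z|V_\psi u(z)|\,m^T_{\mu,\nu}(z).
\]
The superscript $T$ is omitted when it is clear. Let $Z_{\mu,\nu}\subset G'$ be the seminormed space on which $\rho_{\mu,\nu}$ is finite. In the inductive and the projective case, respectively, we define
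\[
\cZ_T[P,Q]=\varprojlim_{\mu\to0}\varinjlim_{\nu\to0}Z_{\mu,\nu},\qquad
\cZ_T[P,Q]=\varprojlim_{\nu\to\infty}\varinjlim_{\mu\to\infty}Z_{\mu,\nu}.
\]
Equivalent weights give the same space. We abbreviate it to $\cZ_T$.

A \emph{row} is a set of pairs $(\mu,\nu)$ over which one of the inner limits is taken. Thus $\mu$ is fixed and $\nu\le\nu_0$ in the inductive case, while $\nu$ is fixed and $\mu\ge\mu_0$ in the projective case. Then $u\in\cZ_T$ means that every row contains a pair with $\rho_{\mu,\nu}(u)<\infty$. The topology of $\cZ_T$ is generated by the seminorms $\pi$ that are defined on the union of the $Z_{\mu,\nu}$ over a row and satisfy $\pi\le C_{\mu,\nu}\rho_{\mu,\nu}$ for all pairs in that row. By monotonicity it suffices to use rows of admissible pairs with $\nu/\mu$ as small as we please. The map $(\mu,\nu)\mapsto(c\mu,L\nu)$ takes rows to rows.

For $\psi,\psi'\in G$ and admissible $\mu,\nu$ we have
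\begin{align}
|(\psi_{z'},\psi'_z)|\,m_{\mu,\nu}(z)&\le Cm_{\mu/2,2\nu}(z'),\label{3.1}\\
(1+|z|)^{2N+1}m_{\mu,\nu}(z)&\le Cm_{c\mu,L\nu}(z).\label{3.2}
\end{align}
The second inequality follows from~\eqref{2.3}. For the first, put $y=x-T\xi$ and $y'=x'-T\xi'$. Then~\eqref{2.2} gives
\[
P(\mu y'/2)\le P(\mu y)P(\mu(y-y')),\qquad Q(\nu\xi)\le Q(2\nu\xi')Q(2\nu(\xi-\xi')).
\]
The product $|(\psi_{z'},\psi'_z)|P(\mu(y-y'))Q(2\nu(\xi-\xi'))$ is bounded, by Lemma~\ref{L2.1}(i) and the condition on $T$. This proves~\eqref{3.1}.

Call a function $m\ge0$ \emph{subordinate} if $m\le C_{\mu,\nu}m_{\mu,\nu}$ for all pairs in some row.

\begin{proposition}\label{P3.1}
The space $\cZ_T$ does not depend on the window. Its topology is generated by the seminorms $\rho_m(u)=\sup_z|V_\psi u(z)|m(z)$ with $m$ subordinate.
\end{proposition}

\begin{proof}
For $u\in G'$ and a Borel set $\Omega\subset\oR^{2N}$, the formula $(u_\Omega,g)=\|\psi\|_{L^2}^{-2}\int_\Omega V_\psi u\,\overline{V_\psi g}\,dz$ defines an element of $G'$, by Lemma~\ref{L2.1}. By~\eqref{3.1},
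\begin{equation}\label{3.3}
\sup_z|V_{\psi'}u_\Omega(z)|\,m_{\mu,\nu}(z)\le C\int_\Omega|V_\psi u|\,m_{\mu/2,2\nu}\,dz .
\end{equation}
For $\Omega=\oR^{2N}$ we have $u_\Omega=u$, and independence of the window follows from~\eqref{3.2}.

The seminorms $\rho_m$ are clearly continuous. Conversely, let $\pi$ be one of the generating seminorms, and let $(\mu_k,\nu_k)$ be a cofinal sequence in its row. By~\eqref{3.3}, there are multiples $m_k$ of $m_{\mu_k/2,2\nu_k}$ such that $\pi(u_\Omega)\le\int_\Omega|V_\psi u|m_k\,dz$ whenever the integral is finite. If $u\in\cZ_T$, then $|V_\psi u|m_{k_0}$ is integrable for some $k_0$, by~\eqref{3.2}. For $n\ge k_0$, split $\oR^{2N}$ into Borel sets $\Omega_1,\dots,\Omega_n$ with $m_k=\min_{j\le n}m_j$ on $\Omega_k$. Then
\[
\pi(u)\le\sum_{k\le n}\pi(u_{\Omega_k})\le\int|V_\psi u|\min_{j\le n}m_j\,dz .
\]
Dominated convergence gives $\pi(u)\le C\rho_m(u)$ with $m=(1+|z|)^{2N+1}\inf_jm_j$. This function is subordinate by~\eqref{3.2}.
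\end{proof}

Descriptions of the following kind are known under additional assumptions on the sequences~\cite{CT,DN}. We need them in general.

\begin{proposition}\label{P3.2}
Let $w_a$ be finite, and let $P=w_a$, $Q=w_b$. Then $\cE=\cZ_0$ as locally convex spaces. The space $\bE$ consists of those $u\in E'$ for which $\rho^0_{\mu,\nu}(u)<\infty$ with the quantifiers $\exists\nu\,\forall\mu$ in the inductive case and $\exists\mu\,\forall\nu$ in the projective case.
\end{proposition}

\begin{proof}
For $h\in\cE_{A,B}$ and admissible $1/A,1/B$, the transform $V_\psi h$ is given by a convergent integral. Integrating by parts, we obtain
\[
|\xi^\beta V_\psi h(z)|\le\|h\|^A_B\|\psi\|_{A/L,B}(2B)^{|\beta|}b_{|\beta|}\int\frac{w_a(t/A)\,dt}{w_a(L(t-x)/A)} .
\]
The integral is at most $Cw_a(2x/A)$. Hence
\begin{equation}\label{3.4}
\sup_z|V_\psi h(z)|\,m^0_{2/A,1/(2B)}(z)\le C\|h\|^A_B .
\end{equation}
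So $\cE\subset\cZ_0$. Moreover, for subordinate $m$, the seminorm $\sup|V_\psi h|m$ is continuous on one of the inductive limits whose intersection is $\cE$. By Proposition~\ref{P3.1}, the inclusion is continuous.

For $u\in Z_{\mu,\nu}$ put $\tilde u(t)=\|\psi\|_{L^2}^{-2}\int V_\psi u(z)\psi_z(t)\,dz$. Using~\eqref{2.6} with $A=1/(L\mu)$ and $B=L/\nu$, we get
\begin{equation}\label{3.5}
\|\tilde u\|^{1/(2\mu)}_{2L/\nu}\le C\rho^0_{\mu,\nu}(u).
\end{equation}
If $u\in\cZ_0$, then $\tilde u=u$ by Fubini's theorem and~\eqref{2.5}. Thus $\cZ_0\hookrightarrow\cE$ continuously. The statement about $\bE$ is read off from~\eqref{3.4} and~\eqref{3.5}.
\end{proof}

\section{Complete characterization of the multiplier algebras}\label{S4}

In this section $E=S[p,q]$ is nontrivial, the weights $p,q$ are arbitrary, and $\Theta$ is any real matrix. Put $W(z)=p(x)q(\xi)$ and
\[
\sigma\xi=(\Tt\xi,\xi),\qquad \kappa(y,\eta)=(y+\Theta\eta,\eta),\qquad \tau_\eta f=f_{(\Theta\eta,\eta)}.
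\]
The maps $f\mapsto f_{\sigma\xi}$ and $\tau_\eta$ are left multiplication by $e^{i\xi\cdot x}$ and right multiplication by $e^{i\eta\cdot x}$. They are unitary on $L^2$ and commute with each other, and
\begin{equation}\label{4.1}
f\star g=(2\pi)^{-N/2}\int\widehat f(\xi)\,g_{\sigma\xi}\,d\xi=(2\pi)^{-N/2}\int\widehat g(\eta)\,\tau_\eta f\,d\eta .
\end{equation}
Define $h\diamond f$ by requiring $(g\star f,h)=(g,h\diamond f)$ for all Schwartz functions $g$. By~\eqref{4.1},
\begin{equation}\label{4.2}
\widehat{h\diamond f}(\xi)=(2\pi)^{-N/2}V_fh(\sigma\xi),\qquad
h\diamond f=(2\pi)^{-N/2}\int\overline{\widehat f(\eta)}\,\tau_\eta^{-1}h\,d\eta .
\end{equation}
If $\Theta$ is antisymmetric, then $h\diamond f=h\star\bar f$.

The multipliers will be described by the functions
\begin{equation}\label{4.3}
\begin{aligned}
P(y)&=\min_\eta W(\kappa(y,\eta))=\min_\eta p(y+\Theta\eta)q(\eta),\\
Q(\xi)&=W(\sigma\xi)=p(\Tt\xi)q(\xi).
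\end{aligned}
\end{equation}
Since $W$ is lower semicontinuous and tends to infinity, the minimum is attained and $P$ is lower semicontinuous. Both functions inherit~\eqref{2.2} from $W$, so they are weights. Also $P\le Cp$, so $P(\Tt\xi)\le CQ(\xi)$. Hence Section~\ref{S3} applies with $T=\Tt$. We put $G=S[P,Q]$ and denote its norms by $\|\cdot\|^G_\lambda$. Fix $\phi\in E$ with $\|\phi\|_{L^2}=1$ and let $\psi=\phi\diamond\phi$. Then $\psi\neq0$, because $\widehat\psi(0)=(2\pi)^{-N/2}$. Throughout this section, $y=x-\Tt\xi$ for $z=(x,\xi)$.

\begin{lemma}\label{L4.1}
We have $\|h\diamond f\|^G_{c\lambda}\le C\|h\|_\lambda\|f\|_\lambda$. In particular, $\psi\in G$. For every $z$ and $\eta$,
\begin{equation}\label{4.4}
\phi_{z'}\diamond\phi_{z''}=e^{i\xi\cdot\Theta\eta}\psi_z,\qquad\text{where } z''=\kappa(y,\eta),\quad z'=z''+\sigma\xi .
\end{equation}
For admissible $\lambda$ and arbitrary $z,z'$,
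\begin{equation}\label{4.5}
|V_\psi(\phi_{z'}\diamond f)(z)|\le\frac{C\|f\|_\lambda}{P(c\lambda y)\,W(c\lambda(z'-\sigma\xi))}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{4.2} and Lemma~\ref{L2.1}(i), $|\widehat{h\diamond f}(\xi)|\le C\|h\|_\lambda\|f\|_\lambda/Q(c\lambda\xi)$. The second formula in~\eqref{4.2} gives
\[
|(h\diamond f)(t)|\le\int\frac{\|h\|_\lambda\|f\|_\lambda\,d\eta}{W(\lambda\kappa(t,\eta))}\le\frac{C\|h\|_\lambda\|f\|_\lambda}{P(c\lambda t)} .
\]
This proves the first claim.

In~\eqref{4.4} we have $z'=(x+\Theta\eta,\xi+\eta)$. Shift the integration variable in $V_{\phi_{z''}}\phi_{z'}(\sigma\zeta)$ by $x+\Theta\eta$. The result is $e^{i\xi\cdot\Theta\eta}e^{-ix\cdot(\zeta-\xi)}V_\phi\phi(\sigma(\zeta-\xi))$, which is~\eqref{4.4} on the Fourier side.

Finally, let $g=\phi_{z'}\diamond f$ with $z'=(x',\xi')$, and let $\|f\|_\lambda=1$. The two estimates above now give
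\[
|\widehat g(\zeta)|\le\frac C{W(c\lambda(z'-\sigma\zeta))},\qquad |g(t)|\le\frac C{P(c\lambda(t-x'))}.
\]
We also have $|\widehat\psi(\zeta)|\le C/W(\lambda\sigma\zeta)$ and $|\psi(t)|\le C/P(\lambda t)$. Estimating $V_\psi g$ on the Fourier side and directly, and merging, we obtain
\[
|V_\psi g(z)|\le\frac C{P(c\lambda(x-x'))\,W(c\lambda(z'-\sigma\xi))}.
\]
This implies~\eqref{4.5}, because $P(y/2)\le CP(x-x')W(z'-\sigma\xi)$.
\end{proof}

For $u\in G'$ and $f\in E$ we can now define $u\star f\in E'$ by $(u\star f,h)=(u,h\diamond f)$, $h\in E$. The space of left multipliers is
\[
\mM^\Theta_L(E)=\{u\in G'\colon u\star f\in E\ \text{ for all }f\in E\}.
\]
The operators $f\mapsto u\star f$ are continuous on $E$ by the closed graph theorem. We give $\mM^\Theta_L(E)$ the topology of uniform convergence of these operators on bounded sets. Transposing $\Theta$ reverses the order of the factors in~\eqref{1.1}, so the right multipliers form the space $\mM^\Theta_R(E)=\mM^{\Tt}_L(E)$. In the setting of~\cite{S} we have $G=E$ (see Corollary~\ref{C4.4}), and these are the definitions used there. Proposition~\ref{P4.3} will show that in general nothing is lost by looking for multipliers in $G'$.

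\begin{theorem}\label{T4.2}
Let $E=S[p,q]$ be nontrivial, let $\Theta$ be any real matrix, and let $P,Q$ be given by~\eqref{4.3}. Then, as locally convex spaces,
\[
\mM^\Theta_L(E)=\cZ_{\Tt}[P,Q].
\]
\end{theorem}

\begin{proof}
We write $\cZ$ for the right-hand side.

\emph{The inclusion $\cZ\hookrightarrow\mM^\Theta_L(E)$ and its continuity.} Let $\nu\le\mu$ be admissible, $u\in Z_{\mu,\nu}$, and $f\in E$ with $\|f\|_\lambda<\infty$, where $\lambda=L\mu$. Apply~\eqref{2.5} in $G$ to $V_\phi(u\star f)(z')=(u,\phi_{z'}\diamond f)$, and use~\eqref{4.5}:
\[
|V_\phi(u\star f)(z')|\le C\rho_{\mu,\nu}(u)\|f\|_\lambda\int\frac{P(\mu y)}{P(c\lambda y)}\,dy\int\frac{d\xi}{W(\nu\sigma\xi)\,W(c\lambda(z'-\sigma\xi))}.
\]
If $L$ is large enough, the first integral is finite and the second is at most $C/W(c\nu z')$. By Lemma~\ref{L2.1}(iii),
\begin{equation}\label{4.6}
\|u\star f\|_{c\nu}\le C\rho_{\mu,\nu}(u)\,\|f\|_{L\mu}.
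\end{equation}
It follows that $\cZ\subset\mM_L^\Theta(E)$. In the inductive case, a bounded subset of $E$ is bounded in one norm $\|\cdot\|_{L\mu}$, and~\eqref{4.6} holds for this $\mu$ and all small $\nu$. In the projective case, a defining norm $\|\cdot\|_{c\nu}$ fixes $\nu$, and~\eqref{4.6} holds for all large $\mu$. Either way, each defining seminorm of $\mM^\Theta_L(E)$ is dominated by $C_{\mu,\nu}\rho_{\mu,\nu}$ along a row, and so is continuous on $\cZ$.

\emph{The reverse inclusion.} Let $u\in\mM_L^\Theta(E)$. For $z',z''$ as in~\eqref{4.4}, with any $\eta$, we have
\begin{equation}\label{4.7}
|V_\psi u(z)|=|(u\star\phi_{z''},\phi_{z'})|,\qquad Q(\nu\xi)\le W(2\nu z')\,W(2\nu z'').
\end{equation}
Since $f\mapsto u\star f$ is continuous, Lemma~\ref{L2.1}(i) shows that every row contains a pair with $2\nu\le\mu/H$ such that
\[
|(u\star\phi_{z''},\phi_{z'})|\,W(2\nu z')\le CW(\mu z''/H)\qquad\text{for all }z',z''.
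\]
Then~\eqref{4.7} gives $|V_\psi u(z)|Q(\nu\xi)\le CW(\mu z'')$. The minimum of $W(\mu z'')$ over $\eta$ is $P(\mu y)$. Hence $\rho_{\mu,\nu}(u)<\infty$, and $u\in\cZ$.

\emph{Continuity of the reverse inclusion.} Let $m$ be subordinate. We shall find functions $r_1,r_2\ge0$ on $\oR^{2N}$ with the following properties:
\begin{itemize}
\item $r_1\le C_\lambda W(\lambda\,\cdot)$ for every (some) $\lambda$;
\item $r_2W(\lambda\,\cdot)$ is bounded for some (every) $\lambda$;
\item for each $z$ there is an $\eta$ with $m(z)\le r_1(z')r_2(z'')$.
\end{itemize}
By Lemma~\ref{L2.1}(i), $\pi(f)=\sup r_1|V_\phi f|$ is then a continuous seminorm on $E$, and $D=\{r_2(z)\phi_z\colon z\in\oR^{2N}\}$ is bounded in $E$. By~\eqref{4.7}, $\rho_m(u)\le\sup_{f\in D}\pi(u\star f)$. In view of Proposition~\ref{P3.1}, this will finish the proof.

In the inductive case, $m\le C_\nu m_{\mu,\nu}$ for one $\mu$ and all $\nu\le\mu/(2H)$. If $m(z)\ne0$, choose $\eta$ with $W(\mu z'')=P(\mu y)<\infty$. By~\eqref{4.7},
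\[
m(z)\le C_\nu\frac{W(2\nu z')W(\mu z''/H)}{W(\mu z'')}\le KC_\nu\frac{W(2\nu z')}{W(\mu z''/H)} .
\]
So we may take $r_1=K\inf_\nu C_\nu W(2\nu\,\cdot)$ and $r_2=1/W(\mu\,\cdot/H)$.

In the projective case, $m(z)\le Q(\nu\xi)v(y)$ for one $\nu$, where $v(y)=\inf_{\mu\ge\mu_0}C_\mu/P(\mu y)$. For each $k$ we have $v(y)P(ky)\to0$ as $y\to\infty$. Hence there is a locally bounded function $k(y)\ge1$, tending to infinity as $y\to\infty$, such that $v(y)P(k(y)y)\le1$ for large $|y|$. Choose $z''(y)=\kappa(y,\eta(y))$ so that $W(k(y)z''(y))=P(k(y)y)$. Then $z''(y)$ is locally bounded, and $v(y)W(\lambda z''(y))\le1$ as soon as $|y|$ is large and $k(y)\ge\lambda$. Therefore $v(y)W(\lambda z''(y))$ is bounded for every $\lambda$. The map $y\mapsto z''(y)$ is injective. Put $r_2(z''(y))=v(y)W(2\nu z''(y))$, $r_2=0$ elsewhere, and $r_1=W(2\nu\,\cdot)$. The three properties follow from~\eqref{2.2} and~\eqref{4.7}.
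\end{proof}

The next statement is the counterpart, for arbitrary $E$ and $\Theta$, of Proposition~2 in~\cite{S2012}.

\begin{proposition}\label{P4.3}
The map $u\mapsto u\star(\cdot)$ is a bijection of $\mM^\Theta_L(E)$ onto the set of continuous operators on $E$ that commute with all $\tau_\eta$. In particular, $\mM^\Theta_L(E)$ is a unital algebra.
\end{proposition}

\begin{proof}
The map is injective by~\eqref{4.7}. Since $\tau_\eta h\diamond\tau_\eta f=h\diamond f$ by~\eqref{4.2}, the operators $u\star(\cdot)$ commute with the $\tau_\eta$.

Let $U$ be a continuous operator commuting with all $\tau_\eta$. Write $\phi_y=\phi_{(y,0)}$ and put $u_y=(U\phi_y)\diamond\phi_y$. The function $\tau_\eta\phi_y$ equals $\phi_{\kappa(y,\eta)}$. Hence $\|U\phi_y\|_{L^2}=\|U\phi_{\kappa(y,\eta)}\|_{L^2}$ for all $\eta$, and so $\|U\phi_y\|_{L^2}\le CP(\mu y)$ for every (some) $\mu$.

Let $g\in G$ with $\|g\|^G_\lambda=1$. The first formula in~\eqref{4.1} bounds $|(g\star\phi_y)(t)|$ by $C/p(c\lambda(t-y))$. The second bounds it by $C/P(c\lambda t)$, because $P(\Theta\eta)\le Cq(\eta)$. Merging and using $P\le Cp$, we obtain $\|g\star\phi_y\|_{L^2}\le C/P(c\lambda y)$. As $(u_y,g)=(U\phi_y,g\star\phi_y)$, the integral $(u,g)=\int(u_y,g)\,dy$ converges and defines $u\in G'$.

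We now use the identity
\[
(h\diamond k)\star f=(2\pi)^{-N}\int(f,\tau_\eta k)\,\tau_\eta h\,d\eta,
\]
a continuous form of Rieffel's associativity relation~\cite{R}. To check it, note that the Fourier transform of either side at $\zeta$ is
\[
(2\pi)^{-N}\iint\widehat h(\xi+s)\,\overline{\widehat k(s)}\,\widehat f(\zeta-\xi)\,e^{-i\xi\cdot\Theta(\zeta-\xi-s)}\,ds\,d\xi .
\]
For $f,h\in E$ this identity and~\eqref{2.5} give
\[
(u\star f,h)=(2\pi)^{-N}\iint(f,\phi_{\kappa(y,\eta)})\,(U\phi_{\kappa(y,\eta)},h)\,d\eta\,dy=(Uf,h).\qedhere
\]
\end{proof}

We return to $p=w_a$, $q=w_b$.

\begin{corollary}\label{C4.4}
Let $E$ be $\Sab$ or $\sab$. Then, as locally convex spaces,
\[
\mM^\Theta_L(E)=\cZ_{\Tt}[P,Q],\qquad \mM^\Theta_R(E)=\cZ_\Theta[P,Q],
\]
where one may take
\begin{enumerate}
\item[(i)] $P=w_a$ and $Q=w_b$, if $b\subset a$ and $\Theta$ is arbitrary;
\item[(ii)] $P=\min(w_a,w_b)$ and $Q=\max(w_a,w_b)$, if $\Theta$ is invertible and $a,b$ are arbitrary.
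\end{enumerate}
In particular, for invertible $\Theta$ the multiplier algebras do not change when $a$ and $b$ are interchanged.
\end{corollary}

\begin{proof}
Let $P,Q$ be given by~\eqref{4.3}. Always $P\le w_a$ and $Q\ge w_b$. If $b\subset a$, then $w_a(\Tt\xi)\le Cw_b(L\xi)$ and $w_a(y/2)\le Cw_a(y+\Theta\eta)w_b(L\eta)$. Thus $Q\approx w_b$ and $P\approx w_a$. If $\Theta$ is invertible, then $Q\approx w_aw_b\approx\max(w_a,w_b)$ and $P(y)\le w_b(\Theta^{-1}y)$. Moreover, for each $\eta$ either $|y+\Theta\eta|\ge|y|/2$ or $|\eta|\ge c|y|$. Thus $P\approx\min(w_a,w_b)$. The same applies to $\Tt$.
\end{proof}

In both situations the left and right multipliers lie in the same dual space. The two-sided multiplier algebra is $\mM^\Theta(E)=\mM^\Theta_L(E)\cap\mM^\Theta_R(E)$, with the initial topology. For $\Theta=\frac\hbar2J$ it is denoted by $\mM_\hbar(E)$.

\section{Relations between the multiplier algebras and spaces of type $\mathscr E$}\label{S5}

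Here $E$ is $\Sab$ or $\sab$, and all windows have $L^2$-norm one. We first find the exact range of validity of~\eqref{1.2}.

\begin{theorem}\label{T5.1}
Let $\Theta\ne0$. If $b\subset a$, then $\bE\hookrightarrow\mM^\Theta(E)$ continuously. If $b\not\subset a$, then $\bE$ contains a bounded function that is not a left multiplier of $E$.
\end{theorem}

\begin{proof}
Let $b\subset a$. Then $w_a$ is finite, since otherwise both $f$ and $\widehat f$ would have compact support for every $f\in E$. For any $T$ we have $w_a(\mu x/2)\le Cw_a(\mu(x-T\xi))w_b(L\mu\xi)$. Hence $m^T_{\mu,\nu}\le Cm^0_{\mu/2,L(\mu+\nu)}$, and~\eqref{3.4} gives
\[
\rho^T_{\mu,\nu}(h)\le C\|h\|^A_B\qquad\text{for } A=4/\mu,\quad B=c/(\mu+\nu).
\]
So each of the Fr\'echet spaces whose union is $\bE$ maps continuously into $\cZ_T$. Now apply Corollary~\ref{C4.4}(i).

Let $b\not\subset a$. Then $w_b$ is finite, and there are $t_k\geq1$ with $t_{k+1}\ge2t_k$ and $w_a(t_k/k)\ge4^kw_b(kt_k)$. Choose $\omega$ with $|\omega|=1$ and $\Tt\omega\ne0$, and put
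\[
u(x)=\sum_k\gamma_ke^{i\xi_k\cdot x},\qquad \xi_k=t_k\omega,\qquad \gamma_k=\frac{2^{-k}}{w_b(kt_k)} .
\]
For every $B$ we have $|\partial^\beta u|\le B^{|\beta|}b_{|\beta|}\sum_k\gamma_kw_b(t_k/B)$, and the series converges. Thus $u\in\bE$. Suppose that $u\star\phi=\sum_j\gamma_j\phi_{\sigma\xi_j}$ belongs to $E$. By Lemma~\ref{L2.1}(i), there is a $\lambda$ such that $(u\star\phi,\phi_{\sigma\xi_k})$ is $O(1/w_a(\lambda t_k))$. The sum of the terms with $j\ne k$ obeys a bound of the same form, because $|t_j-t_k|\ge t_k/2$. So $\gamma_kw_a(\lambda t_k)$ is bounded for some $\lambda>0$. This contradicts $\gamma_kw_a(t_k/k)\ge2^k$.
\end{proof}

From now on, unless stated otherwise, $b\subset a$ and $\cZ_T=\cZ_T[w_a,w_b]$. Thus
\[
\mM^\Theta_L(E)=\cZ_{\Tt},\qquad \mM^\Theta_R(E)=\cZ_\Theta,\qquad \cE=\cZ_0 .
\]
The letter $\mM$ stands for any one of $\mM^\Theta_L(E)$, $\mM^\Theta_R(E)$, $\mM^\Theta(E)$.

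\begin{theorem}\label{T5.2}
Let $b\subset a$ and $\Theta\ne0$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $b\prec a$;
\item[(ii)] $\mM=\cE$ as locally convex spaces;
\item[(iii)] $\cE$ is continuously included in $\mM$;
\item[(iv)] $\mM$ is continuously included in $\cE$.
\end{enumerate}
If $\Theta$ is not symmetric, they are also equivalent to the equality of $\mM^\Theta_L(E)$ and $\mM^\Theta_R(E)$ as locally convex spaces.
\end{theorem}

\begin{proof}
Let $b\prec a$. For any matrices $T,T'$ and all $\mu,\nu$,
\begin{align*}
w_a(\mu(x-T'\xi)/2)&\le w_a(\mu(x-T\xi))\,w_a(\mu(T-T')\xi)\\
&\le Cw_a(\mu(x-T\xi))\,w_b(\nu\xi).
\end{align*}
Hence $m^T_{\mu,\nu}\le Cm^{T'}_{\mu/2,H\nu}$, and all the spaces $\cZ_T$ coincide topologically. This gives all the other conditions.

Each of the other conditions yields a continuous inclusion $\cZ_{T_1}\cap\cZ_{T_2}\hookrightarrow\cZ_T$, where $T_1\neq T$ and $T_2\ne T$, and possibly $T_1=T_2$. Choose $\omega$ with $|\omega|=1$ and $(T-T_j)\omega\ne0$ for $j=1,2$. Put $z(t)=(tT\omega,t\omega)$. By~\eqref{3.1}, there is a $\delta>0$ such that
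\begin{equation}\label{5.1}
\rho^{T_j}_{\mu,\nu}(\psi_{z(t)})\le C\,\frac{w_b(2\nu t)}{w_a(\delta\mu t)}\qquad(t>0,\ j=1,2).
\end{equation}
The seminorm $\pi(u)=\sup_{t>0}|V_\psi u(z(t))|$ is dominated by every $\rho^T_{\mu,\nu}$, so it is continuous on $\cZ_T$. Therefore $\pi\le C_{\mu,\nu}(\rho^{T_1}_{\mu,\nu}+\rho^{T_2}_{\mu,\nu})$ on $\cZ_{T_1}\cap\cZ_{T_2}$ for all pairs in some row. Since $\pi(\psi_{z(t)})\ge1$, we obtain $w_a(\delta\mu t)\le C_{\mu,\nu}w_b(2\nu t)$ for all $t$. The ratio $\nu/\mu$ is arbitrarily small along a row, so $b\prec a$.
\end{proof}

We next disregard the topologies. Call a sequence $t_k\to\infty$ \emph{resonant} if every row contains a pair for which $w_b(\nu t_k)/w_a(\mu t_k)$ is bounded in $k$. There are no resonant sequences if $b\prec a$. All sequences are resonant if $a\subset b$.

Let $\Gamma_R=\{z\colon|x|\le R|\xi|\}$. We say that $u\in E'$ \emph{decays on} $\Gamma_R$ if $|V_\psi u(z)|w_b(\nu\xi)$ is bounded on $\Gamma_R$ for some (every) $\nu$.

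\begin{lemma}\label{L5.3}
If $u\in\cZ_{T'}$ for one matrix $T'$ and $u$ decays on every $\Gamma_R$, then $u\in\cZ_T$ for all $T$.
\end{lemma}

\begin{proof}
For large $R$ we have $|x-T\xi|\ge|x-T'\xi|/3$ outside $\Gamma_R$, so $m^T_{\mu,\nu}\le m^{T'}_{\mu/3,\nu}$ there. On $\Gamma_R$ use $m^T_{\mu,\nu}(z)\le w_b(\nu\xi)$.
\end{proof}

\begin{theorem}\label{T5.4}
Let $b\subset a$ and $\Theta\ne0$. If there is no resonant sequence, then $\mM=\cE$ as sets. If there is one, then neither of $\mM$ and $\cE$ contains the other.
\end{theorem}

\begin{proof}
Suppose that some $u\in\cZ_T$ fails to decay on some $\Gamma_R$. Then there are points $z_k=(x_k,\xi_k)\in\Gamma_R$ with $t_k=|\xi_k|\to\infty$ and $|V_\psi u(z_k)|w_b(\nu_kt_k)\ge1$. Here $\nu_k=1/k$ in the inductive case, and $\nu_k$ is constant in the projective case. On $\Gamma_R$ we have $|x-T\xi|\le L|\xi|$. So every row contains a pair with $|V_\psi u(z)|w_b(\nu\xi)^2\le Cw_a(\mu\xi)$ on $\Gamma_R$. Whenever $\nu\ge\nu_k$, this gives $w_b(\nu t_k)\le Cw_a(\mu t_k)$. Hence $(t_k)$ is resonant. By Lemma~\ref{L5.3}, in the absence of resonant sequences all the $\cZ_T$ coincide as sets.

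Now let $(t_k)$ be resonant. Passing to a subsequence, we may assume $t_{k+1}\ge2t_k\ge2$. Take $T,T_1,T_2$ and $z(t)$ as in the proof of Theorem~\ref{T5.2}, and put $u=\sum_kk\,\psi_{z(t_k)}$. The series converges in $E'$ by Lemma~\ref{L2.1}(i). The right-hand side of~\eqref{5.1} is at most $Ct^{-1}w_b(2\nu t)/w_a(\delta\mu t/H)$, and $\sum_k k/t_k<\infty$. Hence $u\in\cZ_{T_1}\cap\cZ_{T_2}$. On the other hand, $|t_j-t_k|\ge t_j/2$ for $j\ne k$, so
\[
|V_\psi u(z(t_k))|\ge k-C\sum_j j/t_j\to\infty .
\]
Thus $u\notin\cZ_T$. Suitable choices of $T,T_1,T_2$ among $0,\Theta,\Tt$ give both non-inclusions.
\end{proof}

\begin{remark}\label{R5.5}
Remark~6.3 of~\cite{S} deduces $\cE\not\subset\mM_\hbar(E)$ from the example $h(x)=\exp\bigl(\frac{2i}\hbar\sum_{j\le d}x_jx_{d+j}\bigr)$. However, $h\in\cE_{A,B}$ implies $|2t/\hbar|^n\le CB^nb_nw_a(t/A)$ for all $t$ and $n$, and hence $a\subset b$. The example therefore applies only when the two sequences are equivalent. In that case the conclusion of the remark agrees with Theorem~\ref{T5.4}.
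\end{remark}

\begin{remark}\label{R5.6}
The criteria in Theorems~\ref{T5.2} and~\ref{T5.4} really differ. Let $a_n/a_{n-1}=16^{A_j}$ and $b_n/b_{n-1}=16^{B_j}$ for $2^j\le n<2^{j+1}$, with $A_0=B_0=0$. Successively for $k=1,2,\dots$, let $A_j$ make $k$ unit steps while $B_j$ rests, and then let $B_j$ make $k$ unit steps while $A_j$ rests. Then~\eqref{2.1} holds and $n!^{3/2}\subset b\subset a$. The ratio $(a_n/b_n)^{1/n}$ is bounded along $n=2^{k(k+1)}$, so $b\not\prec a$.

Let $n_a(t)$ count the quotients $a_n/a_{n-1}$ not exceeding $t$. From $\log w_a(t)=\int_0^tn_a(s)\,ds/s$ we get $n_a(t/e)\le\log w_a(t)\le Cn_a(t)$, and likewise for $b$. Put $s_k=16^{k(k+1)/2}$. As long as the arguments stay in $[s_{k-1},s_k)$, we have $n_b(t)\ge2^kn_a(t)$ and $n_a(16t)\le3n_a(t)$. So if $\nu\le\mu$ and $w_b(\nu t_i)/w_a(\mu t_i)$ is bounded, then $[\nu t_i/e,\mu t_i]$ contains some $s_k$ for all large $i$. A resonant sequence would have this property for two pairs with disjoint intervals $[\nu/e,\mu]$. This is impossible, since $s_{k+1}/s_k\to\infty$. In this example $\mM$ and $\cE$ are the same set with incomparable topologies.
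\end{remark}

Recall that $S^\beta_\alpha$ is the inductive space with $a_n=n^{\alpha n}$ and $b_n=n^{\beta n}$. In the next statement the condition $b\subset a$ is not assumed.

\begin{corollary}\label{C5.7}
Let $\hbar\ne0$ and $\alpha\ne\beta$, and let $S^\beta_\alpha(\oR^{2d})$ be nontrivial. Its left, right and two-sided Moyal multiplier algebras all coincide, as locally convex spaces, with the algebra of pointwise multipliers of $S^{\min(\alpha,\beta)}_{\max(\alpha,\beta)}$. For $0<\beta<\alpha$ they are strictly larger than $\bE$. The same holds for the projective spaces.
\end{corollary}

\begin{proof}
Corollary~\ref{C4.4}(ii) reduces the first claim to $\beta<\alpha$. There Theorem~\ref{T5.2} applies, and $\cE=\cZ_0$ is the pointwise multiplier algebra by Corollary~\ref{C4.4}(i) with $\Theta=0$.

For $0<\beta<\alpha$ let $u=\sum_k2^{-k}\psi_{z_k}$, where $z_k=(2^{k\alpha}\omega,2^{k\beta}\omega)$ and $|\omega|=1$. For large $t$ we have $\log w_a(t)\asymp t^{1/\alpha}$ and $\log w_b(t)\asymp t^{1/\beta}$. By~\eqref{3.1}, $\rho^0_{\mu,\nu}(u)<\infty$ if $\nu^{1/\beta}/\mu^{1/\alpha}$ is small, so $u\in\cE$. By Lemma~\ref{L2.1}(i), $|V_\psi u(z_k)|\ge2^{-k-1}$ for large $k$. Hence $\rho^0_{\mu,\nu}(u)=\infty$ if $\nu^{1/\beta}/\mu^{1/\alpha}$ is large, and $u\notin\bE$ by Proposition~\ref{P3.2}.
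\end{proof}

Finally, we determine the optimal class in Corollary~6.5 of~\cite{S}. Let $\cN$ be the set of all $u\in\cE$ that decay on every cone $\Gamma_R$.

\begin{theorem}\label{T5.8}
Let $b\subset a$, let $\Theta$ be fixed, and let $S$ run over the real symmetric matrices. Then
\[
\bigcap_S\mM^{\Theta+S}(E)=\bigcap_S\mM_L^{\Theta+S}(E)=\cN .
\]
If $b\prec a$, then $\cN=\cE$. If $a=b$, then $\cN=\bE$ in the projective case, while $\bE\subsetneq\cN\subsetneq\cE$ in the inductive case.
\end{theorem}

\begin{proof}
By Lemma~\ref{L5.3}, $\cN$ is contained in every $\cZ_T$. Conversely, let $u\in\cZ_T$. For some (every) $\nu$ there is a $\mu$ with
\[
|V_\psi u(z)|\,w_b(\nu\xi)^2\le Cw_a(\mu(x-T\xi))\le Cw_b(L\mu(x-T\xi)).
\]
It follows that, for some $\varepsilon>0$,
\begin{equation}\label{5.2}
\sup\bigl\{|V_\psi u(z)|\,w_b(\nu\xi)\colon|x-T\xi|<\varepsilon|\xi|\bigr\}<\infty .
\end{equation}
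For every $z$ with $\xi\ne0$ there is a symmetric $S$ such that $x=(\Tt+S)\xi$. If $u$ belongs to all the spaces $\cZ_{\Tt+S}$, the open cones in~\eqref{5.2} therefore cover the compact set $\{|\xi|=1,\ |x|\le R\}$. A finite subcover shows that $u$ decays on $\Gamma_R$. Then $u\in\cN$ by Lemma~\ref{L5.3}. This proves the formula. Theorem~\ref{T5.2} now gives $\cN=\cE$ for $b\prec a$, and Theorem~\ref{T5.1} gives $\bE\subset\cN$.

Let $a=b$ and $w=w_a$. Then $\cN\ne\cE$ by Theorem~\ref{T5.4}. In the projective case, any $u\in\cN$ satisfies $|V_\psi u(z)|\le Cw(\mu x)$ for some $\mu$. Given $\nu$, take $R=\nu/\mu$. The function $|V_\psi u(z)|w(\nu\xi)$ is bounded on $\Gamma_R$, and outside $\Gamma_R$ it is at most $Cw(\mu x)^2\le Cw(H\mu x)$. So $u\in\bE$ by Proposition~\ref{P3.2}.

In the inductive case, let $(n_k)$ take every positive integer value infinitely often, let $|\omega|=1$, and put
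\[
u=\sum_k\frac{\psi_{z_k}}{w(t_k/n_k)},\qquad t_k=2^k,\qquad z_k=(n_kt_k\omega,t_k\omega).
\]
Fix $T$ and $\mu$, and let $M=|T\omega|+2$. By~\eqref{3.1}, the $\rho^T_{\mu,\nu}$-seminorm of the $k$th term is at most $Cw(2\nu t_k)/w(\mu t_k)$ if $n_k\ge M$. It is at most $Cw(2\nu t_k)/w(t_k/M)$ otherwise. These bounds are summable for small $\nu$. So $u$ lies in every $\cZ_T$, and $u\in\cN$.

By Lemma~\ref{L2.1}(i), the terms with $j\ne k$ contribute $O(1/w(\lambda t_k))$ to $V_\psi u(z_k)$, for some $\lambda>0$. Given $\nu$, choose an integer $n\ge\max(H/\lambda,H^2/\nu)$ and put $\mu=n^{-2}$. For large $k$ with $n_k=n$ we then have $|V_\psi u(z_k)|\ge1/(2w(t_k/n))$, and
\[
|V_\psi u(z_k)|\,m^0_{\mu,\nu}(z_k)\ge\frac{w(\nu t_k)}{2w(t_k/n)^2}\to\infty .
\]
Hence $u\notin\bE$.
\end{proof}

\section{Concluding remarks}\label{S6}

For $a=b$ the description of the multipliers is microlocal. A functional $u\in E'$ is a left multiplier if and only if, for some (every) $\nu$, it satisfies~\eqref{5.2} with $T=\Tt$ and some $\varepsilon>0$. Necessity was shown above. For sufficiency, note that $|z|\le C_\varepsilon|x-T\xi|$ outside the cone in~\eqref{5.2}, so the growth bound of Lemma~\ref{L2.1}(ii) gives~\eqref{1.3} there. In the inductive case this says that the global wave front set of $u$, of the type considered in~\cite{CS}, does not meet the subspace $x=\Tt\xi$. Sufficient conditions for continuity in terms of wave front sets of kernels can be found in~\cite{W}.

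For $b\prec a$, Theorem~\ref{T5.2} and Proposition~\ref{P4.3} show that the single space $\cE$ is a unital algebra under all the products~\eqref{1.1}. Since the identification is topological, results on the locally convex structure of pointwise multiplier spaces, such as those of~\cite{DN}, apply to these Moyal algebras as well. Theorem~\ref{T4.2} does not require radial weights, so it also covers the anisotropic spaces of~\cite{ACT}. We have not considered complex matrices $\Theta$, or sequences violating the last condition in~\eqref{2.1}.

\begin{thebibliography}{99}

\bibitem{ACT} A.~Abdeljawad, M.~Cappiello, J.~Toft, \emph{Pseudo-differential calculus in anisotropic Gelfand-Shilov setting}, arXiv:1805.03497.

\bibitem{BMS} K.~D.~Bierstedt, R.~Meise, W.~H.~Summers, \emph{A projective description of weighted inductive limits}, Trans. Amer. Math. Soc. \textbf{272} (1982), 107--160.

\bibitem{CS} M.~Cappiello, R.~Schulz, \emph{Microlocal analysis of quasianalytic Gelfand-Shilov type ultradistributions}, arXiv:1309.4236.

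\bibitem{CT} M.~Cappiello, J.~Toft, \emph{Pseudo-differential operators in a Gelfand-Shilov setting}, arXiv:1505.04096.

\bibitem{CCK} J.~Chung, S.-Y.~Chung, D.~Kim, \emph{Characterizations of the Gelfand-Shilov spaces via Fourier transforms}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2101--2108.

\bibitem{DN} A.~Debrouwere, L.~Neyt, \emph{Weighted $(PLB)$-spaces of ultradifferentiable functions and multiplier spaces}, arXiv:2010.02606.

\bibitem{DV} A.~Debrouwere, J.~Vindas, \emph{Topological properties of convolutor spaces via the short-time Fourier transform}, arXiv:1801.09246.

\bibitem{GBV} J.~M.~Gracia-Bond\'{\i}a, J.~C.~V\'arilly, \emph{Algebras of distributions suitable for phase-space quantum mechanics. I, II}, J. Math. Phys. \textbf{29} (1988), 869--879, 880--887.

\bibitem{G2006} K.~Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's class}, Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

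\bibitem{GZ} K.~Gr\"ochenig, G.~Zimmermann, \emph{Spaces of test functions via the STFT}, J. Funct. Spaces Appl. \textbf{2} (2004), 25--53.

\bibitem{K} H.~Komatsu, \emph{Projective and injective limits of weakly compact sequences of locally convex spaces}, J. Math. Soc. Japan \textbf{19} (1967), 366--383.

\bibitem{P} V.~P.~Palamodov, \emph{Fourier transforms of rapidly increasing infinitely differentiable functions}, Trudy Moskov. Mat. Obshch. \textbf{11} (1962), 309--350.

\bibitem{R} M.~A.~Rieffel, \emph{Projective modules over higher-dimensional non-commutative tori}, Canad. J. Math. \textbf{40} (1988), 257--338.

\bibitem{S2011} M.~A.~Soloviev, \emph{Moyal multiplier algebras of the test function spaces of type $S$}, arXiv:1012.0669.

\bibitem{S2012} M.~A.~Soloviev, \emph{Twisted convolution and Moyal star product of generalized functions}, arXiv:1208.1838.

\bibitem{S2019a} M.~A.~Soloviev, \emph{Spaces of type $S$ as topological algebras under twisted convolution and star product}, Trudy Mat. Inst. Steklova \textbf{306} (2019), 235--257.

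\bibitem{S2019b} M.~A.~Soloviev, \emph{Spaces of type $S$ and deformation quantization}, Teoret. Mat. Fiz. \textbf{201} (2019), 315--336.

\bibitem{S2020} M.~A.~Soloviev, \emph{Characterization of the Moyal multiplier algebras for the generalized spaces of type $S$}, Trudy Mat. Inst. Steklova \textbf{309} (2020), 290--303.

\bibitem{S} M.~A.~Soloviev, \emph{Inclusion theorems for the Moyal multiplier algebras of generalized Gelfand-Shilov spaces}, arXiv:2007.13627.

\bibitem{W} P.~Wahlberg, \emph{Propagation of anisotropic Gelfand-Shilov wave front sets}, arXiv:2210.06925.

\end{thebibliography}

\end{document}
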